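\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}

\title[Sharp conditions for attainment in the least gradient problem]{Sharp conditions for the attainment of discontinuous data in the least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

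\begin{abstract}
We study the anisotropic least gradient problem with a Dirichlet datum $f$ prescribed on an open part of the boundary. First, we associate to $f$ the optimal constant in a local Poincar\'e inequality, and show that $f$ is attained where this constant is below the mean curvature, while attainment fails locally where it is above. Then, for positive mean curvature, we prove that all data in $W^{\alpha,p}$ are attained if and only if $\alpha p\geq 2/3$ in the plane, and if and only if $\alpha p\geq 1$ in higher dimensions. The best previous sufficient condition was $\alpha p\geq 2$. We also find the optimal $L^p$ modulus of continuity in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of solutions to the least gradient problem when the boundary datum may be discontinuous at every point. Let $\Omega\subset\R^N$, $N\geq2$, be a bounded Lipschitz domain, let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $f\in L^1(\Gamma)$. Following G\'orny \cite{Gor}, we consider the problem
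\begin{equation}\label{problem}\tag{$\Gamma$-LGP}
\min\bigg\{\int_\Omega|Du|_\phi:\quad u\in BV(\Omega),\quad u|_\Gamma=f\bigg\},
\end{equation}
where $\phi$ is an anisotropy and $u|_\Gamma$ is the trace. A solution always means a minimiser. For $\Gamma=\partial\Omega$ this is the usual least gradient problem, and our results on attainment are new in that case too. The weighted problem arises in conductivity imaging \cite{JMN}, and the case $\Gamma\neq\partial\Omega$ in free material design \cite{GRS}. Since the constraint is not preserved under $L^1$ convergence, one minimises instead
\begin{equation}\label{eq:relaxed}
\J^f(u)=\int_\Omega|Du|_\phi+\int_\Gamma\phi(x,\nu^\Omega)\,|u-f|\,d\mathcal H^{N-1},
\end{equation}
see \cite{MRL,Gor}, and asks whether the minimisers attain $f$, i.e.\ have trace $f$ on $\Gamma$.

Continuous data are attained under curvature assumptions on the boundary. This was proved by Sternberg, Williams and Ziemer \cite{SWZ} in the isotropic case, and by Jerrard, Moradifam and Nachman \cite{JMN} for anisotropies satisfying a barrier condition. G\'orny extended it to data which are continuous almost everywhere \cite{Gor21}, and in \cite[Theorem 4.4]{Gor} to problem \eqref{problem}. In the opposite direction, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not attained; see \cite{DS} for other planar domains. The class of attained data depends on the anisotropy \cite{Gor22}, and membership in it is not a local property \cite{Kli}. We refer to \cite{GM} for a general account.

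The closest earlier work is by Meyer \cite{Mey}. He proved that on a $C^2$ part of the boundary with positive mean curvature, data in $BV$ and in $W^{\alpha,p}$ with $\alpha p\geq2$ are attained. His results also cover other functionals of linear growth and some systems, which we do not treat. He left open whether these spaces are optimal, and noted that the construction of \cite{ST} appears to be confined to $W^{\alpha,1}$ with $\alpha<2/3$.

We have three objectives. The first is a criterion which applies to an arbitrary $f\in L^1(\Gamma)$. Assume that $\Gamma$ is of class $C^2$ and that $\phi$ is $C^2$ and elliptic, and denote by $H_\phi$ the anisotropic mean curvature of $\Gamma$. We define a function $\kappa_f$ with values in $[0,\infty]$. Up to a bounded factor, it is the best local constant $c$ in the inequality
\[
c\int_Aw\leq\int\Big(\sqrt{1+|Dw|^2}-1\Big)+\big|\{w>0\}\setminus F\big|,
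\]
where $F$ is a superlevel or sublevel set of $f$, $A\subset F$, and $w\geq 0$ is a small function on the boundary. We prove that every minimiser attains $f$ almost everywhere on $\{\kappa_f<H_\phi\}$. Conversely, near almost every point where $\kappa_f>\max\{H_\phi,0\}$, the datum obtained by keeping $f$ in a small ball and making it a suitable constant elsewhere is not attained. In view of \cite{Kli}, some such localisation is unavoidable in a local criterion. The case $\kappa_f=H_\phi$ is not decided by this result. Nonetheless, it follows that the condition $\kappa_f=0$ is necessary and sufficient for $f$ to be locally attained for all weights which make the curvature positive. This is done in Section \ref{sec:trace}; the main result is Theorem \ref{thm:criterion}.

The second objective is to determine how much regularity of $f$ is needed. Set
\begin{equation}\label{eq:omega}
s_N=\begin{cases}2/3&\text{if }N=2,\\ 1&\text{if }N\geq3,\end{cases}
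\qquad\qquad
\omega_N(\rho)=\begin{cases}\rho^{2/3}&\text{if }N=2,\\ \rho\sqrt{\log(1/\rho)}&\text{if }N=3,\\ \rho&\text{if }N\geq4.\end{cases}
\end{equation}
We show that if $H_\phi>0$ almost everywhere, then every $f\in W^{\alpha,p}(\Gamma)$ with $\alpha p\geq s_N$ is attained. More generally, it is enough that the $p$-th power of the $L^p$ modulus of continuity of $f$ is $o(\omega_N)$ for some $p<\infty$. This is Theorem \ref{thm:existence}.

The third objective is to show that these conditions are optimal. For every $\Gamma$ and $\phi$ as above we construct one bounded datum for which \eqref{problem} has no solution, which lies in all the spaces $W^{\alpha,p}$ with $\alpha p<s_N$, and which satisfies the modulus condition with $O(\omega_N)$ in place of $o(\omega_N)$ for every $p>1$. This is Theorem \ref{thm:counterexample}. Together, the two theorems answer Meyer's question for the least gradient problem, for all $0<\alpha<1$, $1\leq p<\infty$ and $N\geq2$. In the plane the construction is a variant of that in \cite{ST}. In higher dimensions it uses small holes whose capacity is balanced against their measure, in the spirit of Cioranescu and Murat \cite{CM}. None of our results requires the Lipschitz extension property near $\Gamma$ assumed in \cite{Gor}.

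\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper $d=N-1$ and $\Omega$ is connected. We write $|\cdot|$ for the Lebesgue measure in $\R^d$ or $\R^N$, and $B'_r(x)$ for balls in $\R^d$. The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. We use standard facts on $BV$ functions and sets of finite perimeter as in \cite{AFP}.

\subsection{Anisotropic BV spaces}

We assume that $\phi:\overline\Omega\times\R^N\to[0,\infty)$ is a \emph{metric integrand}: it is continuous and $\phi(x,\cdot)$ is a norm for every $x$. We write $|Du|_\phi=\phi(x,Du/|Du|)|Du|$ and $P_\phi(W;B)=|D\chi_W|_\phi(B)$. The coarea formula holds for $|Du|_\phi$, and $P_\phi$ is submodular. We need the following form of the Gagliardo extension theorem, see \cite{Moll} or \cite[Lemma 2.5]{Gor}.

\begin{lemma}\label{lem:gagliardo}
For $g\in L^1(\partial\Omega)$ and $\varepsilon>0$ there is $v\in W^{1,1}(\Omega)$ with trace $g$ such that
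\[
\int_\Omega|Dv|_\phi\leq\int_{\partial\Omega}\phi(x,\nu^\Omega)|g|\,d\Hd+\varepsilon.
\]
\end{lemma}

\subsection{Curvature and boundary charts}

From Section \ref{sec:excess} on, we work under the following assumption.

\begin{definition}
We say that \textup{(R)} holds on $\Gamma$ if $\Gamma$ is of class $C^2$ and, for $x$ near any point of $\Gamma$ and $\xi\neq0$, the integrand $\phi$ is of class $C^2$ and $D^2_\xi\phi(x,\xi)$ is positive definite on $\xi^\perp$. In this case the $\phi$-mean curvature of $\Gamma$ is
\[
H_\phi=\dv\big(D_\xi\phi(x,\nabla\varrho(x))\big)\big|_\Gamma,
\]
where $\varrho$ is a local $C^2$ defining function with $\Omega=\{\varrho<0\}$.
\end{definition}

The function $H_\phi$ is continuous, and it does not depend on $\varrho$ because $D^2_\xi\phi(x,\xi)\xi=0$. For $\phi(x,\xi)=|\xi|$ it is the sum of the principal curvatures.

Near a point of $\Gamma$ we have $\Omega=\{x_N>\gamma(x')\}$ after a rotation. We flatten the boundary with the volume preserving map $\Phi(x',y)=(x',y+\gamma(x'))$, and replace $\phi$ by $\phi(\Phi(x),D\Phi(x)^{-T}\xi)$ without changing the notation. This preserves both terms in \eqref{eq:relaxed}; the boundary measure becomes $\phi(x,e_N)\,dx'$. The new integrand is still elliptic, and $D_\xi\phi$ is of class $C^1$ for $\xi\neq0$. We call a sufficiently small cylinder $\C=B'_R\times[0,R)$ in these coordinates a \emph{chart}, and identify its bottom with a subset of $\Gamma$. Constants may depend on $N$, $\phi$ and the chart. We set
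\[
Z(x)=D_\xi\phi(x,e_N),\qquad H(x)=-\dv Z(x),\qquad g(x,\xi)=\phi(x,\xi)-Z(x)\cdot\xi.
\]
Then $H$ is continuous, $H(x',0)=H_\phi(x')$ by the Piola identity, and $Z\cdot e_N=\phi(x,e_N)$. On the unit sphere, the nonnegative function $g(x,\cdot)$ vanishes only at $e_N$, where its Hessian is positive definite. Therefore
\begin{equation}\label{eq:g}
g(x,\xi)\approx|\xi|-\xi_N.
\end{equation}
Finally, the Cauchy--Schwarz inequality and $s^2+(1-s^2)^2\leq1$ give
\begin{equation}\label{eq:elementary}
s|\xi'|\leq|\xi|-\xi_N+s^2\xi_N\qquad\text{for all }\xi=(\xi',\xi_N)\in\R^N,\ 0\leq s\leq1.
\end{equation}

\section{Relaxed formulation of the problem}\label{sec:relaxed}

\subsection{Minimisers and their superlevel sets}

The following statement is contained in \cite[Section 3.1]{Gor} under the Lipschitz extension property. A small change in the argument removes that assumption.

\begin{proposition}\label{prop:relaxation}
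The functional $\J^f$ has a minimiser in $BV(\Omega)$. The solutions to \eqref{problem} are exactly the minimisers of $\J^f$ which attain $f$.
\end{proposition}

\begin{proof}
Extend $\phi$ continuously to $\R^N\times\R^N$, so that it remains a norm in $\xi$ (Dugundji's theorem). Extend every $u\in BV(\Omega)$ by one fixed function in $W^{1,1}(\R^N\setminus\overline\Omega)$ with trace $f$ on $\Gamma$. The $\phi$-variation of the extension in the open set $\R^N\setminus(\partial\Omega\setminus\Gamma)$ differs from $\J^f(u)$ by a constant. So $\J^f$ is lower semicontinuous in $L^1(\Omega)$ by Reshetnyak's theorem. It is coercive, since $\|u\|_{L^1(\Omega)}\lesssim|Du|(\Omega)+\|u\|_{L^1(\Gamma)}$, and hence it has a minimiser $u$. Adding to $u$ the function given by Lemma \ref{lem:gagliardo} for $g=(f-u)\chi_\Gamma$, we see that the infimum in \eqref{problem} equals $\min\J^f$.
\end{proof}

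For a set $W\subset\Omega$ of finite perimeter, let $W_\Gamma\subset\Gamma$ be the set where the trace of $\chi_W$ equals one. For a measurable set $F\subset\Gamma$ we put
\[
E_F(W)=P_\phi(W;\Omega)+\int_{W_\Gamma\setminus F}\phi(x,\nu^\Omega)\,d\Hd-\int_{W_\Gamma\cap F}\phi(x,\nu^\Omega)\,d\Hd .
\]
This functional is submodular, and it differs from $\J^{\chi_F}(\chi_W)$ by a constant.

\begin{lemma}\label{lem:levels}
Let $u$ minimise $\J^f$. For almost every $t$, the set $U=\{u>t\}$ minimises $E_{\{f>t\}}$, and $U_\Gamma=\{u|_\Gamma>t\}$ up to a null set.
\end{lemma}

\begin{proof}
The second claim holds whenever $U$ has finite perimeter and $\{u|_\Gamma=t\}$ is null. Put $j(t,W)=\J^{\chi_{\{f>t\}}}(\chi_W)$. By the coarea formula, $\J^f(u)=\int_\R j(t,\{u>t\})\,dt$. Let $T$ be the truncation to $[a,b]$ and compare $u$ with $(u-Tu)+(a+(b-a)\chi_W)$. Writing $f=(f-Tf)+Tf$ and using the triangle inequality and the coarea formula, we obtain
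\[
\int_a^bj(t,\{u>t\})\,dt\leq\int_a^bj(t,W)\,dt.
\]
The right-hand integrand is right-continuous. We divide by $b-a$ and let $b\downarrow a$ at a Lebesgue point $a$ of the left-hand integrand.
\end{proof}

\subsection{The excess of a set}\label{sec:excess}

From now on we assume (R) and fix a chart $\C$. A set $W\subset\Omega$ of finite perimeter is \emph{admissible} if it lies in a compact subset of $\C$. We write $\nu$ for its outer normal and $\partial^+W=\partial^*W\cap\{y>0\}$. Define the measure
\[
\mu_W(B)=\int_{B\cap\partial^+W}g(x,\nu)\,d\Hd+2\int_{B\cap((W_\Gamma\setminus F)\times\{0\})}\phi(x,e_N)\,dx'
\]
and the \emph{excess} $\E_F(W)=\mu_W(\C)\geq0$. The divergence theorem applied to $Z$ gives
\begin{equation}\label{eq:identity}
E_F(W)=\E_F(W)-\int_WH\,dx.
\end{equation}
Moreover, by \eqref{eq:g},
\begin{equation}\label{eq:X}
\E_F(W)\approx X(W)+|W_\Gamma\setminus F|,\qquad\text{where }X(W)=\int_{\partial^+W}(1-\nu_N)\,d\Hd.
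\end{equation}
The excess is comparable to a functional on the boundary. For compactly supported $0\leq w\in BV(\R^d)$, set
\[
\A_F(w)=\int_{\R^d}\Big(\sqrt{1+|Dw|^2}-1\Big)+|\{w>0\}\setminus F|.
\]

\begin{lemma}\label{lem:boundaryform}
\textup{(1)} If $W=\{0<y<w(x')\}$ is admissible, then $\E_F(W)\lesssim\A_F(w)$.\\
\textup{(2)} If $W$ is admissible and $w(x')=\int\chi_W(x',y)\,dy$, then $\A_F(w)\lesssim\E_F(W)$.
\end{lemma}

\begin{proof}
In case (1) we have $X(W)+|W_\Gamma\setminus F|=\A_F(w)$. In case (2), let $b\in C^1_c(\R^d;\R^d)$ with $|b|\leq1$. By \eqref{eq:elementary} and the divergence theorem,
\[
\int w\dv b\,dx'=\int_{\partial^+W}b\cdot\nu'\,d\Hd\leq X(W)+\int_{\partial^+W}|b|^2\nu_N\,d\Hd=X(W)+\int_{W_\Gamma}|b|^2\,dx'.
\]
Taking the supremum over $b$, we get $\int\Psi(Dw)\leq X(W)$, where
\[
\Psi(p)=\sup_{|b|\leq1}(b\cdot p-|b|^2)\geq\tfrac12\big(\sqrt{1+|p|^2}-1\big).
\]
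Finally, almost every vertical line over $\{w>0\}\setminus W_\Gamma$ enters $W$ at a positive height. Hence $|\{w>0\}\setminus W_\Gamma|\leq\int_{\partial^+W}(\nu_N)_-\,d\Hd\leq X(W)$.
\end{proof}

We will often cut an admissible set $U$ along graphs. For a Lipschitz function $\psi$ on $\R^d$, put $\psi_\tau=\psi+\tau$ and $S_\tau=\{x':(x',\psi_\tau(x'))\in U\}$. By Fubini's theorem, $\int|S_\tau\cap B|\,d\tau=|U\cap(B\times\R)|$ for every Borel set $B\subset\R^d$. Since $g(x,(-\nabla\psi,1))\lesssim|\nabla\psi|^2$, for almost every $\tau$ we have
\begin{equation}\label{eq:cut1}
\E_F(U\cap\{y<\psi_\tau\})\leq\mu_U(\{y<\psi_\tau\})+C\int_{S_\tau}|\nabla\psi|^2.
\end{equation}
Now let $U$ minimise $E_F$, let $B'$ be a ball, and put $D_\tau=\{x'\in B',\ y>\psi_\tau(x')\}$. Suppose that $U\cap D_\tau$ stays away from $\partial B'\times\R$. Then $E_F(U)\leq E_F(U\setminus D_\tau)$ and \eqref{eq:identity} give, for almost every such $\tau$,
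\begin{equation}\label{eq:cut2}
\mu_U(D_\tau)\leq\int_{U\cap D_\tau}H\,dx+C\int_{S_\tau\cap B'}|\nabla\psi|^2.
\end{equation}

\section{Enforcing the trace condition}\label{sec:trace}

By \eqref{eq:identity}, a thin layer along $\Gamma$ gains energy at the rate $H$ per unit volume, and pays for it with its excess. We now measure the least possible cost per unit volume.

\begin{definition}\label{def:pinned}
Let $c>0$. A compact set $A\subset F\cap B'_R$ is \emph{$c$-pinned in $F$} if there is an open set $O\supset A\times\{0\}$ such that
\[
c\,|W\cap(A\times\R)|\leq\E_F(W)\qquad\text{for every admissible }W\subset O.
\]
We define $\kappa_f:B'_R\to[0,\infty]$ as the essential supremum of the family of all functions $c\chi_A$, where $A$ is $c$-pinned in $\{f>t\}$ or in $\{f<t\}$ for some $t\in\R$.
\end{definition}

Thus $\kappa_f\geq c\chi_A$ almost everywhere for each member of the family, and $\kappa_f$ is the pointwise supremum of countably many members. On an open set, $\kappa_f$ depends only on the restriction of $f$ to that set. By Lemma \ref{lem:boundaryform}, it changes at most by a bounded factor if the defining inequality is replaced by
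\[
c\int_Aw\leq\A_F(w)
\]
for all uniformly small $w\geq0$ supported near $A$. In particular, the set $\{\kappa_f=0\}$ does not depend on $\phi$.

We first show that sufficiently strong pinning prevents attainment. This takes two lemmas. The first one confines the minimisers for data with small support.

\begin{lemma}\label{lem:confinement}
Let $x_0\in B'_R$. There is $C_0$ such that for all sufficiently small $r$ and all $F\subset B'_r(x_0)$, every minimiser $U$ of $E_F$ is contained in $B'_{C_0r}(x_0)\times(0,C_0r^2)$, up to a null set.
\end{lemma}

\begin{proof}
Take $x_0=0$ and fix a small ball $B\subset\R^N$ centred at the origin. Since $E_F(U)\leq E_F(\emptyset)=0$, we have $P(U;B)\lesssim r^d$, where the perimeter includes the part lying on $\{y=0\}$. As $U$ occupies at most half of $B$, the relative isoperimetric inequality gives $|U\cap B|\lesssim r^N$.

For balls $B_\rho(x)\subset B\setminus B_r(0)$, put $m(\rho)=|U\cap B_\rho(x)|$. Comparison with $U\setminus B_\rho(x)$ shows that $P(U\cap B_\rho(x);\R^N)\lesssim m'(\rho)$ for almost every $\rho$. Thus $m^{d/N}\lesssim m'$, and so $m(\rho)\gtrsim\rho^N$ if $x$ is a density point of $U$. Consequently, for a large constant $C_1$, the set $U$ does not meet $B_{2C_1r}(0)\setminus B_{C_1r}(0)$. The part $U'$ of $U$ outside $B_{2C_1r}(0)$ then satisfies $P_\phi(U';\Omega)\leq E_F(U')\leq0$ by minimality. Since $\Omega$ is connected, $U'$ is null.

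To bound the height, let $\psi=M(4C_1^2r^2-|x'|^2)$ and $Y=D_\xi\phi(x,(-\nabla\psi,1))$. Then
\[
\dv Y=2M\sum_{i=1}^d\phi_{\xi_i\xi_i}(x,(-\nabla\psi,1))+\sum_{i=1}^N\phi_{\xi_ix_i}(x,(-\nabla\psi,1)).
\]
By ellipticity, this is positive in $B_{C_1r}(0)\cap\C$ if we first fix $M$ large and then take $r$ small. Since $Y\cdot\nu\leq\phi(x,\nu)$, for almost every $\tau>0$ we get
\[
\int_{U\cap\{y>\psi_\tau\}}\dv Y\leq P_\phi(U;\{y>\psi_\tau\})-\int_{S_\tau}\phi(x,(-\nabla\psi,1))\,dx'=E_F(U)-E_F(U\cap\{y<\psi_\tau\})\leq0.
\]
Hence $U\subset\{y\leq\psi\}$.
\end{proof}

The second lemma is an analogue of the nondegeneracy property in the obstacle problem \cite{Caf}. Its proof combines hole filling with a density estimate.

\begin{lemma}\label{lem:decay}
Let $A$ be $c$-pinned in $F$, with $O$ as in Definition \ref{def:pinned}, and suppose that $H\leq c'$ on $O\cap\C$, where $0<c'<c$. There are $L\geq1$ and $\eta>0$ with the following property. Let $F'\subset F$, let $U\subset O$ be an admissible minimiser of $E_{F'}$, and let $x_1\in\R^d$ and $0<\ell\leq1$. If
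\[
|B'_{L\ell}(x_1)\setminus A|\leq\eta(L\ell)^d\qquad\text{and}\qquad U\cap(B'_{L\ell}(x_1)\times\R)\subset\{y\leq\ell^2\},
\]
then $U\cap(B'_{L\ell/2}(x_1)\times\R)\subset\{y\leq\ell^2/4\}$.
\end{lemma}

\begin{proof}
Take $x_1=0$, put $V(\rho)=|U\cap(B'_\rho\times\R)|$, and define $\mu_U$ using $F'$. Note that $\E_F\leq\E_{F'}$.

\emph{Step 1: the volume is small.} Suppose that $\rho+2\ell\leq L\ell$. Let $\psi=\ell^2-3\ell(|x'|-\rho)_+$ and $0<\tau<\ell^2$. Then $\psi_\tau>\ell^2$ on $B'_\rho$ and $\psi_\tau<0$ outside $B'_{\rho+\ell}$. We apply the pinning inequality to $U\cap\{y<\psi_\tau\}$, use \eqref{eq:cut1} and average over $\tau$. Since $|\nabla\psi|\leq3\ell$ and $\nabla\psi=0$ in $B'_\rho$, this yields
\[
cV(\rho)-c\,\ell^2|B'_{L\ell}\setminus A|\leq\mu_U(B'_{\rho+\ell}\times\R)+C\big(V(\rho+\ell)-V(\rho)\big).
\]
Next, let $\psi=-\ell^2+3\ell(|x'|-\rho-\ell)_+$ and $0<\tau<\ell^2$. Now $\psi_\tau<0$ on $B'_{\rho+\ell}$ and $\psi_\tau>2\ell^2$ on $\partial B'_{\rho+2\ell}$. Averaging \eqref{eq:cut2} with $B'=B'_{\rho+2\ell}$, we get
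\[
\mu_U(B'_{\rho+\ell}\times\R)\leq c'V(\rho+2\ell)+C\big(V(\rho+2\ell)-V(\rho+\ell)\big).
\]
The two estimates imply
\[
(c-c')V(\rho)\leq C\big(V(\rho+2\ell)-V(\rho)\big)+c\eta L^d\ell^{d+2}.
\]
Hence $V(\rho)\leq\lambda V(\rho+2\ell)+C\eta L^d\ell^{d+2}$, where $\lambda<1$ and $C$ do not depend on $L$ or $\eta$. Take $L=4n+4$ and iterate $n$ times. As $V(L\ell)\lesssim L^d\ell^{d+2}$, we obtain
\[
V\big((L/2+2)\ell\big)\leq C(\lambda^n+\eta)L^d\ell^{d+2}\leq\varepsilon_0\ell^{d+2}.
\]
Here $\varepsilon_0>0$ can be prescribed, by choosing first $n$ large and then $\eta$ small.

\emph{Step 2: the height is small.} Fix $x_2\in B'_{L\ell/2}$. Let $B'=B'_\ell(x_2)$, $\psi=\ell^2/8+2\ell(|x'-x_2|-\ell/2)_+$ and $0<\tau<\ell^2/8$. Observe that $\psi>\ell^2$ on $\partial B'$. Put $W_\tau=U\cap D_\tau$, $m(\tau)=|W_\tau|$ and $S=|S_\tau\cap B'|=-m'(\tau)$. Comparison of $U$ with $U\setminus D_\tau$ gives $P(W_\tau;\R^N)\lesssim S$. Since $W_\tau\subset\{0<y\leq\ell^2\}$, it follows that $m\lesssim\ell^2S$. Therefore \eqref{eq:cut2} implies
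\[
\int_{\partial^*U\cap D_\tau}(1-\nu_N)\,d\Hd\lesssim m+\ell^2S\lesssim\ell^2S.
\]
We use $|\nu'|^2\leq2(1-\nu_N)$ and the Cauchy--Schwarz inequality on $\partial^*U\cap D_\tau$, and $|\nabla\psi|\leq2\ell$ on the rest of $\partial^*W_\tau$. This gives $|D_i\chi_{W_\tau}|(\R^N)\lesssim\ell S$ for $i\leq d$. By the Gagliardo--Nirenberg inequality,
\[
m^d\leq\prod_{i=1}^N|D_i\chi_{W_\tau}|(\R^N)\lesssim\ell^dS^N.
\]
Thus $-(m^{1/N})'\gtrsim\ell^{-d/N}$ as long as $m>0$. If $m(\ell^2/8)>0$, integration gives $m(0)^{1/N}\gtrsim\ell^{2-d/N}=\ell^{(d+2)/N}$. This contradicts Step 1 when $\varepsilon_0$ is small. Hence $U\cap(B'_{\ell/2}(x_2)\times\R)\subset\{y\leq\ell^2/4\}$.
\end{proof}

For $x_0\in B'_R$, $r>0$ and $t\in\R$, let $f_{x_0,r,t}$ be the datum equal to $f$ on $B'_r(x_0)$ and to $t$ on the rest of $\Gamma$.

\begin{proposition}\label{prop:nonattainment}
Let $A$ be $c$-pinned in $\{f>t\}$ and suppose that $H_\phi<c$ on $A$. Then, for almost every $x_0\in A$ and all sufficiently small $r$, problem \eqref{problem} with datum $f_{x_0,r,t}$ has no solution.
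\end{proposition}

\begin{proof}
After shrinking $O$, we may assume that Lemma \ref{lem:decay} applies with $F=\{f>t\}$. The sets
\[
A_n=\{x\in A:\ |B'_\rho(x)\setminus A|\leq\eta\rho^d\text{ for all }\rho\leq1/n\}
\]
cover almost all of $A$. Let $x_0\in A$ be a density point of some $A_n$. Take $r$ so small that Lemma \ref{lem:confinement} applies, the closure of the cylinder in that lemma lies in $O\cap\C$, and $\ell_0=\sqrt{C_0}\,r$ satisfies $L\ell_0\leq1/n$.

Let $u$ minimise the relaxed functional with datum $\tilde f=f_{x_0,r,t}$. For almost every $s>t$, the set $U=\{u>s\}$ minimises $E_{F'}$ with $F'=\{\tilde f>s\}\subset F\cap B'_r(x_0)$. By Lemma \ref{lem:confinement}, $U$ is admissible and $U\subset O\cap\{y\leq\ell_0^2\}$. At any $x_1\in A_n$ we can apply Lemma \ref{lem:decay} successively with $\ell=2^{-i}\ell_0$, $i=0,1,\dots$. It follows that $U$ has density zero at $(x_1,0)$, so $u|_\Gamma\leq s$ almost everywhere on $A_n$. Letting $s\downarrow t$, we find that $u|_\Gamma\leq t<\tilde f$ almost everywhere on $A_n\cap B'_r(x_0)$, which has positive measure. We conclude by Proposition \ref{prop:relaxation}.
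\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:criterion}
Suppose that \textup{(R)} holds on $\Gamma$ and let $f\in L^1(\Gamma)$. In every chart:\\
\textup{(1)} Every minimiser $u$ of $\J^f$ satisfies $u|_\Gamma=f$ almost everywhere on $\{\kappa_f<H_\phi\}$.\\
\textup{(2)} For almost every $x_0\in\{\kappa_f>\max\{H_\phi,0\}\}$ there is $t\in\R$ such that, for all sufficiently small $r$, problem \eqref{problem} with datum $f_{x_0,r,t}$ has no solution.
\end{theorem}

\begin{proof}
(1) Suppose not. Replacing $(u,f)$ by $(-u,-f)$ if necessary, we find $c>0$ and a level $t$ as in Lemma \ref{lem:levels} such that
\begin{equation}\label{eq:badset}
u|_\Gamma<t<f\qquad\text{and}\qquad\kappa_f<c<H_\phi
\end{equation}
on a set of positive measure. Put $U=\{u>t\}$ and $F=\{f>t\}$. For almost every $x'$, the function $y\mapsto\chi_U(x',y)$ has bounded variation, and its limit at $0$ is the trace of $\chi_U$. Hence there are $\delta>0$ and a compact set $A$ of positive measure, on which \eqref{eq:badset} holds, such that $|U\cap(A\times(0,\delta))|=0$. Choose an open set $O\supset A\times\{0\}$ such that $H>c$ and $y<\delta$ on $O\cap\C$.

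Let $W\subset O$ be admissible. By submodularity and the minimality of $U$,
\[
E_F(U\cap W)\leq E_F(W)+E_F(U)-E_F(U\cup W)\leq E_F(W).
\]
We insert \eqref{eq:identity} on both sides and use $\E_F(U\cap W)\geq0$ to get
\[
c\,|W\cap(A\times\R)|\leq\int_{W\setminus U}H\,dx\leq\E_F(W).
\]
So $A$ is $c$-pinned in $F$, and $\kappa_f\geq c$ almost everywhere on $A$. This contradicts \eqref{eq:badset}.

(2) Compact subsets of $c$-pinned sets are $c$-pinned. Hence the set in question is covered, up to a null set, by countably many compact sets $A$, each $c$-pinned in some $\{f>t\}$ or $\{f<t\}$ with $H_\phi<c$ on $A$. We apply Proposition \ref{prop:nonattainment} to $f$ or to $-f$.
\end{proof}

If the weight is allowed to vary, the case of equality disappears and we obtain an exact characterisation.

\begin{corollary}\label{cor:characterisation}
Suppose that \textup{(R)} holds on $\partial\Omega$ and let $f\in L^1(\Gamma)$. The following are equivalent:\\
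\textup{(1)} $\kappa_f=0$ almost everywhere, in every chart of $\Gamma$.\\
\textup{(2)} For every positive weight $a\in C^2(\overline\Omega)$ with $H_{a\phi}>0$ on $\Gamma$, every open $\Gamma'\subset\Gamma$ and every $\tilde f\in L^1(\Gamma)$ equal to $f$ on $\Gamma'$, all minimisers of the relaxed functional with integrand $a\phi$ and datum $\tilde f$ have trace $f$ on $\Gamma'$.
\end{corollary}

\begin{proof}
The condition $\kappa_f=0$ is local and independent of the integrand, so (1) implies (2) by Theorem \ref{thm:criterion}(1). If (1) fails, then after a possible change of sign some set $A$ of positive measure is $c$-pinned in $\{f>t\}$. Let $\varrho$ be a global $C^2$ defining function and put $a=e^{m\varrho}$ with $m$ smooth. On $\partial\Omega$ we have $a=1$ and $H_{a\phi}=H_\phi+m\,\phi(x,\nabla\varrho)$, so we can choose $m$ such that $0<H_{a\phi}<c/2$. Near $\partial\Omega$ we have $a\geq1/2$, so $A$ is $(c/2)$-pinned for $a\phi$. By Proposition \ref{prop:nonattainment} and its proof, (2) fails with $\Gamma'=B'_r(x_0)$.
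\end{proof}

\section{Optimal regularity of the boundary datum}\label{sec:optimal}

For $1\leq p<\infty$, we measure the oscillation of $f$ on an open set $V\subset\Gamma$ by
\[
\Theta_p(f,\rho)=\rho^{-d}\iint_{\{x,z\in V:\ |x-z|<\rho\}}|f(x)-f(z)|^p\,d\Hd(x)\,d\Hd(z).
\]
With $\omega_N$ as in \eqref{eq:omega}, the conditions $\Theta_p=o(\omega_N)$ and $\Theta_p=O(\omega_N)$ as $\rho\to0$ are invariant under bi-Lipschitz changes of variables. Let $0<\alpha<1$. The definition of the Gagliardo seminorm shows that $\Theta_p(f,\rho)=o(\rho^{\alpha p})$ for $f\in W^{\alpha,p}$. Conversely, a bounded function with $\Theta_p(f,\rho)=O(\rho^s)$ lies in $W^{\alpha,p}$ whenever $\alpha p<s$.

\subsection{Existence in the trace sense}

The new cases in the next theorem are (c) and, for $\alpha p<2$, (d). Cases (a) and (b) recover the classes of data treated in \cite{Gor} and \cite{Mey}. The proof of (c) uses a thresholding argument familiar from nonlinear approximation \cite{DeV}.

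\begin{theorem}\label{thm:existence}
Suppose that \textup{(R)} holds on $\Gamma$ and that $H_\phi>0$ almost everywhere on $\Gamma$. Let $f\in L^1(\Gamma)$, and assume that each point of $\Gamma$ has a neighbourhood in which one of the following holds:\\
\textup{(a)} $f$ is continuous almost everywhere;\\
\textup{(b)} $f\in BV$;\\
\textup{(c)} $\Theta_p(f,\rho)=o(\omega_N(\rho))$ for some $1\leq p<\infty$;\\
\textup{(d)} $f\in W^{\alpha,p}$ for some $0<\alpha<1$ and $1\leq p<\infty$ with $\alpha p\geq s_N$.\\
Then every minimiser of $\J^f$ attains $f$. In particular, problem \eqref{problem} has a solution.
\end{theorem}

\begin{proof}
Condition (d) implies (c). By Theorem \ref{thm:criterion}(1), it suffices to show that $\kappa_f=0$ in a chart in which one of (a)--(c) holds. Suppose that $A$ is $c$-pinned in $F=\{f>t\}$ and $|A|>0$; sublevel sets are handled by a change of sign. We apply Lemma \ref{lem:boundaryform}(1) to the subgraph of $hw$. This gives an open set $O'\supset A$ and $h_0>0$ such that
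\begin{equation}\label{eq:test}
c\int_Aw\lesssim h\int|\nabla w|^2+\frac1h\,|\{w>0\}\setminus F|
\end{equation}
for all $0<h<h_0$ and all Lipschitz functions $0\leq w\leq1$ with compact support in $O'$. We contradict \eqref{eq:test} in each case.

(a) Almost every point of $A$ is a density point of $A$ and an interior point of $F$. Take a bump function $w$ supported in $F$ around such a point and let $h\to0$.

(b) Choose $s>t$ such that $G=\{f>s\}$ has finite perimeter and $|A\cap G|>0$. Let $x_0$ be a density point of $A\cap G$ at which $P(G;B'_r(x_0))=o(r^d)$. Almost every point of $A\cap G$ has these properties, because the perimeter measure is singular. Let $\zeta$ be a cut-off function between $B'_r(x_0)$ and $B'_{2r}(x_0)$, let $\chi_h$ be the mollification of $\chi_G$ at scale $h$, and put $w=\zeta(2\chi_h-1)_+$. Writing $P=P(G;B'_{3r}(x_0))$, we have $\int_{B'_{2r}(x_0)}|\nabla\chi_h|^2\lesssim P/h$ and $|\{w>0\}\setminus F|\lesssim hP$. As $h\to0$, \eqref{eq:test} gives $c|A\cap G\cap B'_r(x_0)|\lesssim P$, which is false for small $r$.

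(c) Choose $\sigma>0$ and a dyadic cube $Q_*\Subset O'$ such that $2a:=|A\cap Q_*\cap\{f>t+2\sigma\}|>0$. Below, constants may depend on $\sigma$ and $p$. Let $f_k$ be the function obtained by averaging $f$ over the dyadic subcubes of $Q_*$ of side $2^{-k}$, and put $b_k=\omega_N(2^{-k})$. By Jensen's inequality and (c),
\begin{equation}\label{eq:martingale}
\int_{Q_*}|f-f_k|^p\leq\varepsilon_kb_k,\qquad\text{where }\varepsilon_k\downarrow0.
\end{equation}
Fix a large $k_0$ and write $\varepsilon=\varepsilon_{k_0}$. Since $f_k\to f$ almost everywhere, there is a Lipschitz function $0\leq w_0\leq1$ supported in $Q_*\cap\{f_{k_0}>t+2\sigma\}$ with $\int_Aw_0\geq a$. For $n>k_0$, define the thresholds
\[
\tau_k=c_p\,\sigma\big(2^{-(k-k_0)/(4p)}+2^{-(n-k)/(4p)}\big),\qquad k_0<k\leq n,
\]
where $c_p>0$ depends only on $p$ and is chosen so that $\sum_k\tau_k\leq\sigma$. A dyadic cube of side $2^{-k}$ is called \emph{bad} if $|f_k-f_{k-1}|>\tau_k$ on it. By \eqref{eq:martingale}, the number $M_k$ of such cubes satisfies
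\begin{equation}\label{eq:count}
M_k\lesssim\varepsilon\,2^{kd}\,b_k\min\big\{2^{(k-k_0)/4},\,2^{(n-k)/4}\big\}.
\end{equation}

For each bad cube $Q$ of side $2^{-k}$ we take a Lipschitz function $0\leq\zeta_Q\leq1$ which vanishes on $Q$ and satisfies $|\{\zeta_Q<1\}|\lesssim v_k$ and $\int|\nabla\zeta_Q|^2\lesssim e_k$, as follows:
\[
\begin{array}{llll}
d=1:&\text{linear over a distance }2^{-n/3},&v_k=2^{-k}+2^{-n/3},&e_k=2^{n/3};\\[2pt]
d=2:&\text{logarithmic between radii }2^{-k}\text{ and }2^{-3k/4},&v_k=2^{-3k/2},&e_k=1/k;\\[2pt]
d\geq3:&\text{linear over a distance }2^{-k},&v_k=2^{-kd},&e_k=2^{-k(d-2)}.
\end{array}
\]
We claim that
\begin{equation}\label{eq:sums}
\sum_kM_kv_k\lesssim\varepsilon,\qquad\sum_kM_ke_k\lesssim\varepsilon/b_n,
\end{equation}
with constants independent of $k_0$ and $n$. For $d=1$, the two bounds in \eqref{eq:count} give $\sum_kM_k2^{-k}\lesssim\varepsilon$ and $\sum_kM_k\lesssim\varepsilon2^{n/3}$, which imply \eqref{eq:sums}. For $d=2$ they give $M_kv_k\lesssim\varepsilon\sqrt k\,2^{-k/4}$ and $M_ke_k\lesssim\varepsilon k^{-1/2}2^k2^{(n-k)/4}$. For $d\geq3$ they give $M_kv_k\lesssim\varepsilon2^{-3k/4}$ and $M_ke_k\lesssim\varepsilon2^k2^{(n-k)/4}$. Summation over $k$ proves the claim.

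Let $w$ be the minimum of $w_0$ and all the functions $\zeta_Q$. By \eqref{eq:sums},
\[
\int_Aw\geq a-C\varepsilon,\qquad\int|\nabla w|^2\leq\int|\nabla w_0|^2+C\varepsilon/b_n.
\]
A point of $\{w>0\}$ lies in no bad cube, so $f_n\geq f_{k_0}-\sigma>t+\sigma$ there. Hence $|\{w>0\}\setminus F|\leq\sigma^{-p}\varepsilon_nb_n$ by \eqref{eq:martingale}. We use \eqref{eq:test} with $h=b_n$ and let $n\to\infty$. We obtain $c(a-C\varepsilon)\leq C\varepsilon$, which is false for large $k_0$.
\end{proof}

\begin{remark}
The proofs of Theorem \ref{thm:criterion}(1) and Theorem \ref{thm:existence} use only the bounds $0\leq g\lesssim|\xi|-\xi_N$. Thus they remain valid without the positive definiteness in \textup{(R)}.
\end{remark}

\subsection{Optimality}

We now construct a pinned Cantor set. Put $r_j=2^{-j}$ and
\[
h_j=4^{-j}\quad(d=1),\qquad h_j=j\,4^{-j}\quad(d=2),\qquad h_j=2^{-jd/(d-1)}\quad(d\geq3).
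\]
In every case $2\leq h_j/h_{j+1}\leq4$. Let $\rho_j$ be the power of two for which $\theta_j:=(\rho_j/r_j)^d\in[h_j,2^dh_j)$. Then $\rho_j\approx8^{-j}$, $\rho_j\approx\sqrt j\,4^{-j}$ and $\rho_j\approx h_j$ in the three cases, so that
\begin{equation}\label{eq:theta}
\theta_j\approx h_j\approx\omega_N(\rho_j).
\end{equation}
Fix $j_0$ so large that $3^d\sum_{j\geq j_0}\theta_j\leq1/2$; in particular, $\rho_j\leq r_j/2$ for $j\geq j_0$. For $j\geq j_0$, we define inductively $\mathcal Q_j$ as the family of half-open dyadic subcubes of $[0,1)^d$ of side $r_j$ which are not contained in a hole of an earlier generation. The \emph{hole} of $Q\in\mathcal Q_j$ is the dyadic cube $G_Q=c_Q+[0,\rho_j)^d$, where $c_Q$ is the centre of $Q$.

The holes are pairwise disjoint. Indeed, suppose that a cube $Q'$ of a later generation meets $G_Q$. Then $Q'$ strictly contains $G_Q$ and has $c_Q$ as its lowest vertex. So $G_Q$ lies in the lowest child of $Q'$, while $G_{Q'}$ lies in the highest one. Let $G_j$ be the union of the holes of generation $j$, and set $F_0=[0,1)^d\setminus\bigcup_jG_j$. Each family $\mathcal Q_j$ covers $F_0$.

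\begin{lemma}\label{lem:cantor}
For every bounded set $W\subset\R^d\times(0,h_{j_0})$ of finite perimeter, with trace set $W_\Gamma\subset\R^d$,
\[
|W\cap(F_0\times\R)|\lesssim X(W)+|W_\Gamma\setminus F_0|.
\]
\end{lemma}

\begin{proof}
Let $v\geq0$ be smooth with compact support in $\{y\geq0\}$, and put $e=|\nabla v|+\partial_yv\geq0$. We will show that
\begin{equation}\label{eq:cantorsmooth}
\int_{F_0\times(0,h_{j_0})}v\lesssim\int_{\{y>0\}}e+\int_{\R^d\setminus F_0}v(\cdot,0).
\end{equation}
The lemma follows by approximating $\chi_W$ strictly in $BV(\{y>0\})$. Indeed, the traces then converge in $L^1$, and $\int e=\int|\nabla v|-\int v(\cdot,0)$ converges to $X(W)$.

Fix $Q\in\mathcal Q_j$, and drop the index $j$ from $r,\rho,h,\theta$. On $Q$ define
\[
\delta=|x'-c_Q|+\rho,\qquad q=r^d\delta^{1-d},\qquad\beta=1+q^2/h.
\]
Our choice of parameters gives
\begin{equation}\label{eq:weights}
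q\lesssim1,\qquad\int_Q\beta\lesssim r^d,\qquad\beta\lesssim r^d\delta^{-d}.
\end{equation}
To see the first bound, note that $q=r$ if $d=1$, and $q\leq\rho/\theta\lesssim1$ if $d\geq2$. For the second, $\int_Qq^2$ is at most a constant times $r^3$, $r^4\log(r/\rho)$ and $r^d\rho^2/\theta$ in the three cases, and each of these is $\lesssim r^dh$. The third follows from $\delta\lesssim r$ and $r^d\delta^{2-d}\lesssim h$.

\emph{Step 1: a weighted Poincar\'e inequality.} Let $\tilde\beta\geq0$ be any function satisfying the last two bounds in \eqref{eq:weights}. Splitting the integral at $|z-x'|=\delta(x')/2$, we find that
\[
\int_Q\tilde\beta(z)|x'-z|^{1-d}\,dz\lesssim q(x').
\]
For fixed $y$, let $v_Q$ be the mean of $v(\cdot,y)$ over $Q$. We have $|v(z,y)-v_Q|\lesssim\int_Q|\nabla'v(x',y)|\,|x'-z|^{1-d}\,dx'$, see \cite[Lemma 7.16]{GT}. Therefore $\int_Q\tilde\beta|v-v_Q|\lesssim\int_Qq|\nabla'v|$. We use this with $\tilde\beta=\beta$ and with $\tilde\beta=\theta^{-1}\chi_{G_Q}$, whose integral is $r^d$. It follows that
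\begin{equation}\label{eq:poincare}
\int_Q\beta v\,dx'\lesssim\int_Qq|\nabla'v|\,dx'+\frac1\theta\int_{G_Q}v\,dx'\qquad\text{for every }y.
\end{equation}

\emph{Step 2: integration over one layer.} Let $0\leq\zeta(y)\leq1$ be equal to one on $[h/4,h]$ and supported in $I_j=[h/8,2h]$, with $|\zeta'|\leq8/h$. For a small constant $\varepsilon$ we have $\varepsilon\zeta q\leq1$. We apply \eqref{eq:elementary} with $\xi=-\nabla v$ and $s=\varepsilon\zeta q$, and integrate by parts in $y$. Since $q^2\leq h\beta$, we get
\[
\varepsilon\int_{Q\times I_j}\zeta q|\nabla'v|\leq\int_{Q\times I_j}e+2\varepsilon^2\int_{Q\times I_j}\zeta\zeta'q^2v\leq\int_{Q\times I_j}e+16\varepsilon^2\int_{Q\times I_j}\zeta\beta v.
\]
Now multiply \eqref{eq:poincare} by $\zeta$, integrate in $y$ and insert this estimate. If $\varepsilon$ is small, the last term is absorbed by the left-hand side. On the hole we use $v(x',y)\leq v(x',0)+\int_0^\infty e(x',s)\,ds$ and $|I_j|\lesssim\theta$. As $\beta\geq1$, we arrive at
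\[
\int_{Q\times(h_{j+1},h_j)}v\lesssim\int_{Q\times I_j}e+\int_{G_Q\times(0,\infty)}e+\int_{G_Q}v(\cdot,0).
\]
The intervals $I_j$ have bounded overlap and the holes are disjoint. Summing over $Q\in\mathcal Q_j$ and $j\geq j_0$ proves \eqref{eq:cantorsmooth}.
\end{proof}

\begin{theorem}\label{thm:counterexample}
Suppose that \textup{(R)} holds on $\Gamma$. There is a datum $f:\Gamma\to[0,1]$, supported in a chart, for which problem \eqref{problem} has no solution and such that:\\
\textup{(1)} $f\in W^{\alpha,p}(\Gamma)$ for all $0<\alpha<1$ and $1\leq p<\infty$ with $\alpha p<s_N$;\\
\textup{(2)} $\Theta_p(f,\rho)=O(\omega_N(\rho))$ for every $p>1$, and also for $p=1$ if $N=2$.
\end{theorem}

\begin{proof}
Put $\zeta_j=\min\{1,\operatorname{dist}(\cdot,G_j)/\rho_j\}$ and $f_0=\chi_{[0,1)^d}\inf_{j\geq j_0}\zeta_j$. Since $|\{\zeta_j<1\}|\leq3^d\theta_j$, the set $\{f_0>0\}\subset F_0$ has measure at least $1/2$. Let $f_1=f_0(\cdot/\varepsilon)$, regarded as a function in a chart and extended by zero to $\Gamma$. Under a dilation by $\varepsilon$, the left-hand side in Lemma \ref{lem:cantor} scales like $\varepsilon^{d+1}$ and the right-hand side like $\varepsilon^d$. So by \eqref{eq:X}, every compact subset of $\{f_1>0\}$ is $(c_0/\varepsilon)$-pinned in $\{f_1>0\}$, with $c_0>0$ independent of $\varepsilon$. Fix $\varepsilon$ so small that $c_0/\varepsilon$ exceeds the supremum of $H_\phi$ in the chart. Proposition \ref{prop:nonattainment} with $t=0$ provides a ball $B'$ such that \eqref{problem} has no solution for $f=f_1\chi_{B'}$.

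It remains to estimate $\Theta_p(f,\rho)$. We have $\int|\zeta_j(\cdot+z)-\zeta_j|^p\lesssim\theta_j\min\{1,|z|/\rho_j\}^p$, and the characteristic functions of a cube and a ball contribute $O(|z|)$. Using $|\inf a_j-\inf a'_j|^p\leq\sum|a_j-a'_j|^p$, we obtain, with constants depending on $\varepsilon$ and $p$,
\[
\Theta_p(f,\rho)\lesssim\rho+\sum_{j\geq j_0}\theta_j\min\{1,\rho/\rho_j\}^p.
\]
For every $0<s<s_N$, the right-hand side is at most $\rho+\rho^s\sum_j\theta_j\rho_j^{-s}\lesssim\rho^s$ by \eqref{eq:theta}. This proves (1). If $p>s_N$, the terms of the sum decay geometrically on both sides of an index with $\rho_j\approx\rho$. Hence the sum is $O(\omega_N(\rho))$ by \eqref{eq:theta}, which proves (2).
\end{proof}

Theorems \ref{thm:existence} and \ref{thm:counterexample} give the full range of exponents.

\begin{corollary}
Suppose that \textup{(R)} holds on $\Gamma$ and that $H_\phi>0$ almost everywhere. Let $0<\alpha<1$ and $1\leq p<\infty$. Problem \eqref{problem} has a solution for every $f\in W^{\alpha,p}(\Gamma)$ if and only if $\alpha p\geq2/3$ when $N=2$, and if and only if $\alpha p\geq1$ when $N\geq3$. \qed
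\end{corollary}

We close with a comment on the curvature assumption. In \cite[Section 3]{JMN}, the barrier condition is derived from the positivity of $H_\phi$ on a dense set. The following example shows that this is not enough in Theorem \ref{thm:existence}, even for $BV$ data. It also shows that attainment can fail where $\kappa_f=H_\phi$.

\begin{example}
Let $N\geq3$. Let $K\subset\R^d$ be the complement of a dense union of open balls whose radii $\rho_i$ satisfy $\sum_i\rho_i^{d-1}<\infty$, and place the origin at a density point of $K$. Choose a smooth bounded function $b\geq0$ with $\{b=0\}=K$. Suppose that near the origin $\Omega=\{y>0\}$ and $\phi(x,\xi)=(1-y\,b(x'))|\xi|$, and let $\Gamma$ be a small disk around the origin. Then $H(x',y)=b(x')$, which is positive on a dense open subset of $\Gamma$.

Let $F=K\cap B'_r$ with $r$ small, and $f=\chi_F\in BV(\Gamma)$. Let $U$ minimise $E_F$ and put $w=\int\chi_U\,dy$. By \eqref{eq:identity} and Lemmas \ref{lem:confinement} and \ref{lem:boundaryform},
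\[
\E_F(U)\leq\int bw\,dx'\lesssim r^2|\{w>0\}\setminus F|\lesssim r^2\E_F(U).
\]
Thus $\E_F(U)=0$, so $\A_F(w)=0$ and $U$ is null. By Lemma \ref{lem:levels}, every minimiser of $\J^f$ is nonpositive. Hence problem \eqref{problem} has no solution, although $\kappa_f=0$ by the proof of Theorem \ref{thm:existence}.
\end{example}

\end{document}
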